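# A short proof of the Elliott–Niu tracial approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple separable unital C\*-algebra satisfying the UCT, with $K_0(A)\otimes\mathbb Q\cong\mathbb Q$. Elliott and Niu proved that if $A\otimes Q$ has finite decomposition rank, then it is tracially approximated by interval algebras. We give a direct proof from stable uniqueness and strict comparison. For a single trace, the interval algebra is obtained by applying Kaplansky's density theorem to one central element of the GNS closure. The Hahn–Banach theorem then handles all traces at once, and one explicit isometry produces the tracial approximation.

## 1. Introduction

Let $Q$ be the universal UHF algebra and $\mathcal Z$ the Jiang–Su algebra. An *interval algebra* is an algebra $C([0,1])\otimes D$ with $D$ finite dimensional. A simple unital C\*-algebra $B$ is *TAI* if, for every finite $F\subset B$, every $\varepsilon>0$ and every nonzero $y\in B_+$, there is a nonzero interval algebra $S\subset B$, with unit $p$, such that

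1. $\|pa-ap\|<\varepsilon$ for $a\in F$;
2. $\operatorname{dist}(pap,S)<\varepsilon$ for $a\in F$;
3. $1-p$ is Murray–von Neumann equivalent to a projection in $\overline{yBy}$.

**Theorem A** (Elliott–Niu [EN, Theorem 1.1]). *Let $A$ be a simple separable unital C\*-algebra satisfying the UCT. If $A\otimes Q$ has finite decomposition rank and $K_0(A)\otimes\mathbb Q\cong\mathbb Q$, then $A\otimes Q$ is TAI. In particular, $A\otimes\mathcal Z$ is classifiable.*

We prove it in the following form, which also covers the version in [EN] for finite nuclear dimension and quasidiagonal traces.

**Theorem B.** *Let $A$ be a simple separable unital nuclear C\*-algebra satisfying the UCT, with $K_0(A)\otimes\mathbb Q\cong\mathbb Q$. Suppose that $A$ has a tracial state and that all its tracial states are quasidiagonal. Then $A\otimes Q$ is TAI.*

### Previous work

Matui and Sato [MS2] treated quasidiagonal algebras with a unique trace, without K-theoretic hypotheses. For a general trace simplex, the proof in [EN] combines a uniform stable uniqueness theorem for approximately multiplicative maps with five further results:

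- the Lazar–Lindenstrauss theorem on Choquet simplices;
- Thomsen's construction of a simple AI algebra with prescribed trace simplex;
- the computation of the Cuntz semigroups of that algebra and of $A\otimes Q$;
- Robert's classification of homomorphisms by the Cuntz semigroup;
- Winter's classification-by-embedding theorem [W, Theorem 2.2].

Elliott, Gong, Lin and Niu [EGLN] extended this strategy to arbitrary $K_0$, using more general building blocks. Castillejos, Evington, Tikuisis and White [CETW] removed the dimension hypothesis from Winter's theorem, using complemented partitions of unity. Quasidiagonality of the traces is automatic by [TWW]. One can also deduce Theorem B from the full classification theorem, as proved in [CGSTW], together with a construction of models. A recent preprint of Lin [L3] obtains, without the UCT, tracial approximations by cones, with a positive element in place of $p$, and tracial rank zero in the real rank zero case.

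### What is new

The statements are therefore known, and the contribution is the proof. It uses none of the five results listed above and none of the later work. Stable uniqueness is needed only in its basic form, for three fixed \*-homomorphisms.

The main point is to approximate the identity map in trace norm, *one trace at a time*, by maps that factor through interval algebras and are almost multiplicative in operator norm. This has three consequences.

- For one trace, mapping the interval into $A$ amounts to approximating a single positive contraction of a von Neumann algebra (Lemma 2). No existence theorem is needed.
- The squared error is affine in the trace and is averaged by direct sums, so a separation argument makes it uniformly small (Lemma 3). The structure of the trace simplex plays no role.
- The resulting map is close to the identity, which is more than having nearly the same trace values. A projection of trace close to $1$ can then be written down in one step (Lemma 4).

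Several techniques are borrowed. Changing one summand at a time and interpolating, as in Lemma 1, is from [EN]. The comparison of maps into finite von Neumann algebras in Lemma 2 is standard. Convexity arguments related to Lemma 3 appear in [HKW, BCW]. Lemma 4 adapts the excision argument behind property (SI) in [MS1], which goes back to Kirchberg. All four lemmas are proved here.

## 2. Conventions and quoted results

In Sections 2–6, $A$ satisfies the hypotheses of Theorem B. Put $B=A\otimes Q$ and identify $A$ with $A\otimes1$. The tracial states of $B$ are the states $\tau\otimes\mathrm{tr}$ with $\tau\in T(A)$, and we denote them again by $\tau$. Put $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$.

Write $x^{(k)}$ for the direct sum of $k$ copies of an element or map. An isomorphism $M_k(Q)\cong Q$ gives an identification

$$M_k(B)\cong B\tag{1}$$

which preserves normalized traces and sends $a^{(k)}$ to $a$ for $a\in A$.

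A unital completely positive (u.c.p.) map $\rho$ is *$(F,\varepsilon)$-multiplicative* if $\|\rho(ab)-\rho(a)\rho(b)\|<\varepsilon$ for $a,b\in F$. Fix a free ultrafilter $\omega$ on $\mathbb N$. A subscript $\omega$ denotes a norm ultrapower, and a superscript $\omega$ a tracial ultrapower. Quasidiagonality of $\tau$ provides u.c.p. maps $A\to Q$ that induce a unital \*-homomorphism $\varphi:A\to Q_\omega$ with $\mathrm{tr}_\omega\circ\varphi=\tau$.

We quote two substantial theorems. Both also underlie the original proof.

**Stable uniqueness** (a special case of [DE, Theorem 4.5]; see also [L1]). Let $\varphi,\psi,\xi$ be unital \*-homomorphisms from $A$ to a unital C\*-algebra $C$, with $[\varphi]=[\psi]$ in $KK(A,C)$. Given a finite $F\subset A$ and $\varepsilon>0$, for all sufficiently large $n$ there is a unitary $u\in M_{n+1}(C)$ with

$$\|u(\varphi(a)\oplus\xi(a)^{(n)})u^*-\psi(a)\oplus\xi(a)^{(n)}\|<\varepsilon\qquad(a\in F).$$

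**Strict comparison** ([R, Theorem 5.2], with [H]). For $x\in M_k(B)_+$ put $d_\tau(x)=\lim_n(\mathrm{Tr}_k\otimes\tau)(x^{1/n})$. If $y\in B_+$ and $d_\tau(x)<d_\tau(y)$ for all $\tau$, then $x$ is a norm limit of elements $w^*yw$ with $w\in M_{1,k}(B)$.

Note that $\inf_\tau d_\tau(y)>0$ when $y\ne0$, by simplicity and compactness of $T(A)$. We also use the following property.

**(H)** For $\tau\in T(A)$, every finite subset of $A$ can be approximated arbitrarily well in $\|\cdot\|_{2,\tau}$ by elements of a finite dimensional unital \*-subalgebra of $\pi_\tau(A)''$.

For general nuclear $A$, this follows from Connes' theorem [C]. For finite decomposition rank we give an elementary proof in the appendix, so that Theorem A does not depend on [C].

Finally, we use three elementary standard facts.

- *Excision* [AAP, Proposition 2.2]. If $\lambda$ is a pure state of $A$, $F\subset A$ is finite and $\eta>0$, there is $f\in A_+$ of norm one with $\|f(a-\lambda(a))f\|<\eta$ for $a\in F$.
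- *The diagonal argument* [KR, Lemma 3.1]. A countable system of \*-polynomial equations over $B_\omega$ has a solution if its finite subsystems have arbitrarily good approximate solutions in a fixed ball.
- *Quasicentral units* [KR, Proposition 4.6]. Let $J\subset B_\omega$ be the ideal of sequences $(x_n)$ with $\lim_\omega\sup_\tau\|x_n\|_{2,\tau}=0$. For each separable C\*-subalgebra $C\subset B_\omega$ there is a positive contraction $e\in J\cap C'$ with $ex=x$ for $x\in J\cap C$. One obtains $e$ by diagonalizing a quasicentral approximate unit.

## 3. A path through finitely many traces

This is the only step that uses the UCT and the hypothesis on $K_0$.

**Lemma 1.** *Let $\tau_1,\dots,\tau_m\in T(A)$, let $F\subset A$ be finite and let $\varepsilon>0$. There are an $(F,\varepsilon)$-multiplicative u.c.p. map $\rho:A\to C([0,1],M_r)$, for some $r$, and points $t_1,\dots,t_m\in[0,1]$ such that*

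$$|\mathrm{tr}(\rho(a)(t_k))-\tau_k(a)|<\varepsilon\qquad(a\in F,\ 1\le k\le m).$$

*Proof.* We may assume $m\ge2$ and $\varepsilon<1$. By quasidiagonality, choose $\varphi_k:A\to Q_\omega$ inducing $\tau_k$.

Lifting projections shows that $K_0(Q_\omega)$ is the group of bounded rational sequences modulo equality $\omega$-almost everywhere, which is a rational vector space. Unitaries over $Q_\omega$ are represented by unitaries of finite spectrum, so $K_1(Q_\omega)=0$. The UCT therefore gives

$$KK(A,Q_\omega)=\operatorname{Hom}(K_0(A)\otimes\mathbb Q,\,K_0(Q_\omega)).$$

Since $A$ has a trace, $[1_A]$ spans $K_0(A)\otimes\mathbb Q$. Hence all the $\varphi_k$ have the same $KK$-class. Choose $n$ so that stable uniqueness holds, for $(F,\varepsilon/2)$, for every triple of them.

List $2n$ copies of $\varphi_1$, then $2n$ copies of $\varphi_2$, and so on, as $\chi_1,\dots,\chi_{2nm}$. Put $L=2n(m-1)$ and

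$$\mu_j=\chi_{j+1}\oplus\dots\oplus\chi_{j+2n}\qquad(0\le j\le L).$$

Then $\mu_{2n(k-1)}$ induces $\tau_k$. The maps $\mu_j$ and $\mu_{j+1}$ share $2n-1$ summands of at most two kinds, so they share $n$ copies of some $\varphi_k$. Each has just one further summand. By stable uniqueness, after conjugating $\mu_1,\mu_2,\dots$ successively by unitaries, we have

$$\|\mu_j(a)-\mu_{j+1}(a)\|<\varepsilon/2\qquad(a\in F).$$

Each $\mu_j$ is induced by u.c.p. maps $A\to M_{2n}(Q)$, since the $\varphi_k$ have u.c.p. lifts and unitaries lift. Take a suitable coordinate and compose with the conditional expectation onto a large unital matrix subalgebra. This gives $(F,\varepsilon/2)$-multiplicative u.c.p. maps $\nu_j:A\to M_r$ with

$$\|\nu_j(a)-\nu_{j+1}(a)\|<\varepsilon/2,\qquad|\mathrm{tr}\,\nu_{2n(k-1)}(a)-\tau_k(a)|<\varepsilon\qquad(a\in F).$$

Set $\rho(a)(j/L)=\nu_j(a)$, interpolate linearly, and put $t_k=(k-1)/(m-1)$. The multiplicative defect of $(1-t)\nu_j+t\nu_{j+1}$ at $(a,b)$ is the corresponding convex combination of the two defects, plus

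$$t(1-t)\,(\nu_j(a)-\nu_{j+1}(a))(\nu_j(b)-\nu_{j+1}(b)).$$

For $a,b\in F$ its norm is less than $\varepsilon/2+\varepsilon^2/16<\varepsilon$. ∎

## 4. One trace

An *$(F,\varepsilon)$-model* is a map $\theta:A\to B$ with a factorization

$$A\xrightarrow{\ \rho\ }I\xrightarrow{\ \sigma\ }B,$$

where $I$ is an interval algebra, $\rho$ is an $(F,\varepsilon)$-multiplicative u.c.p. map, and $\sigma$ is a unital \*-homomorphism.

**Lemma 2.** *For every $\tau\in T(A)$, finite $F\subset A$ and $\varepsilon>0$, there is an $(F,\varepsilon)$-model $\theta$ with $\|\theta(a)-a\|_{2,\tau}<\varepsilon$ for $a\in F$.*

*Proof.* Let $\mathcal M=\pi_\tau(A)''$ and $\mathcal N=\pi_\tau(B)''=\mathcal M\,\bar\otimes\,\mathcal R$, where $\mathcal R=\pi_{\mathrm{tr}}(Q)''$. Since $\mathcal R$ is a factor, $\mathcal M$ and $\mathcal N$ have the same centre. Let $E$ be the centre-valued trace of $\mathcal N$. Fix a unital copy of each $M_r$ in $Q$. A positive contraction $x\in\mathcal M$ then defines a unital \*-homomorphism

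$$\sigma_x:C([0,1])\otimes M_r\to\mathcal N,\qquad f\otimes b\mapsto f(x)\otimes b.$$

Its range lies in $B$ if $x\in A$.

Choose increasing finite sets $F_n\supset F$ with dense union in $A$, and fix $n$. Approximating the central elements $E(a)$ by simple functions, we find nonzero central projections $z_1,\dots,z_m$ with sum $1$ such that

$$\Big\|E(a)-\sum_k\tau_k(a)z_k\Big\|<\frac1n\quad(a\in F_n),\qquad\text{where }\tau_k(a)=\frac{\tau(z_ka)}{\tau(z_k)}.$$

Apply Lemma 1 to the traces $\tau_k$ and to $(F_n,1/n)$, obtaining $\rho_n$ and points $t_k$. Put $x_n=\sum_kt_kz_k$ and $\gamma_n=\sigma_{x_n}\circ\rho_n$. Then

$$\gamma_n(a)=\sum_kz_k\otimes\rho_n(a)(t_k),\qquad\text{so}\qquad\|E(\gamma_n(a))-E(a)\|<\frac2n\quad(a\in F_n).$$

The $\gamma_n$ thus induce a unital trace-preserving \*-homomorphism $A\to\mathcal N^\omega$. By $2$-norm continuity it extends to a trace-preserving \*-homomorphism $\gamma:\mathcal M\to\mathcal N^\omega$ with $E^\omega\circ\gamma=E|_{\mathcal M}$. Here $E^\omega$ is $E$ applied coordinatewise.

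Every projection $q\in\mathcal M$ is equivalent to $\gamma(q)$ in $\mathcal N^\omega$. Indeed, represent $\gamma(q)$ by projections $q_n\in\mathcal N$. The comparison theorem for projections gives partial isometries $w_n$ with $w_n^*w_n\le q_n$, $w_nw_n^*\le q$ and

$$\tau(q_n-w_n^*w_n)+\tau(q-w_nw_n^*)=\tau(|E(q_n)-E(q)|)\xrightarrow[n\to\omega]{}0.$$

By (H), choose a finite dimensional unital $D\subset\mathcal M$ and elements $a'\in D$ with $\|a-a'\|_2<\varepsilon/2$ for $a\in F$. Since $\gamma$ sends each projection of $D$ to an equivalent one, matching matrix units gives a unitary $u\in\mathcal N^\omega$ with $u\gamma(b)u^*=b$ for $b\in D$. Hence

$$\|u\gamma(a)u^*-a\|_2\le2\|a-a'\|_2<\varepsilon\qquad(a\in F).$$

So there are $n>1/\varepsilon$ and a unitary $u_n\in\mathcal N$ with

$$\|u_n\,\sigma_{x_n}(\rho_n(a))\,u_n^*-a\|_2<\varepsilon\qquad(a\in F).\tag{2}$$

Keep $\rho_n$ fixed. By Kaplansky's density theorem, approximate $x_n$ in $2$-norm by a positive contraction $x\in A$, and $u_n$ by a unitary $v\in B$. Continuous functional calculus is $2$-norm continuous on positive contractions, so (2) persists for sufficiently good approximations. Take $\theta=(\operatorname{Ad}v\circ\sigma_x)\circ\rho_n$. ∎

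The element $x$ need not be approximately central in norm. The map $\sigma_x$ is a \*-homomorphism for every choice of $x$, so the last approximation costs nothing in multiplicativity.

## 5. All traces

**Lemma 3.** *For every finite $F\subset A$ and $\varepsilon>0$, there is an $(F,\varepsilon)$-model $\theta=\sigma\circ\rho$, with $\sigma$ injective, such that $\sup_\tau\|\theta(a)-a\|_{2,\tau}<\varepsilon$ for $a\in F$.*

*Proof.* To each $(F,\varepsilon)$-model associate the continuous affine function

$$\Delta_\theta(\tau)=\sum_{a\in F}\|\theta(a)-a\|_{2,\tau}^2\qquad(\tau\in T(A)).$$

Interval algebras are closed under direct sums. Thus, by (1), a direct sum $\theta_1\oplus\dots\oplus\theta_k$ of $(F,\varepsilon)$-models is again one, and its function is $\frac1k\sum_i\Delta_{\theta_i}$. The closure $K$ of the set of all $\Delta_\theta$ in $C(T(A),\mathbb R)$ is therefore convex.

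Suppose that $K$ misses the open convex set $U=\{g:\max g<\varepsilon^2\}$. The Hahn–Banach theorem gives a nonzero functional $\mu$ with $\sup_U\mu\le\inf_K\mu$. Being bounded above on $U$, it is positive, so we may take it to be a probability measure. Its barycentre $\tau$ satisfies

$$\Delta_\theta(\tau)=\mu(\Delta_\theta)\ge\varepsilon^2$$

for every $(F,\varepsilon)$-model. This contradicts Lemma 2, applied with a smaller tolerance. Hence some model $\theta=\sigma\circ\rho$ has $\max\Delta_\theta<\varepsilon^2$.

To make $\sigma$ injective, choose a unital embedding $\sigma_0:I\to Q\subset B$. One exists because $C([0,1])$ and all finite dimensional algebras embed unitally in $Q\cong Q\otimes Q$. Replace $\sigma$ by $\sigma^{(k)}\oplus\sigma_0$. The new error function is $(k\Delta_\theta+\Delta_{\sigma_0\circ\rho})/(k+1)$, which lies in $U$ for large $k$. ∎

## 6. From trace norm to operator norm

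**Lemma 4.** *Let $\theta:A\to B_\omega$ be a unital \*-homomorphism with $\theta(a)-a\in J$ for all $a\in A$. For every $k\ge1$ there is an isometry $v\in M_{k+1,k}(B_\omega)$ with*

$$a^{(k+1)}v=v\,\theta(a)^{(k)}\qquad(a\in A).$$

*Proof.* Choose a positive contraction $e\in J$ that commutes with $A$ and $\theta(A)$ and satisfies

$$(1-e)a=(1-e)\theta(a)\qquad(a\in A).\tag{3}$$

The first $k$ rows of $v$ will account for $(1-e)\theta$, and the last row for all $k$ copies of $e\theta$. Fix a pure state $\lambda$ of $A$.

*Step 1. For every $N$ there are $w_1,\dots,w_N\in B_\omega$ with*

$$w_i^*aw_j=\delta_{ij}\lambda(a)e\qquad(a\in A).\tag{4}$$

Let $F$ be a finite set of contractions in $A$ and let $0<\eta<1/2$. Choose $f$ by excision for $(F,\eta)$, and put $g=(f-\frac12)_+\ne0$. Represent $e$ by positive contractions $e_n$. Then

$$\sup_\tau d_\tau((e_n-\eta)_+)\le\eta^{-1}\sup_\tau\tau(e_n)\xrightarrow[n\to\omega]{}0.$$

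For $\omega$-almost all $n$, strict comparison therefore applies to $(e_n-\eta)_+^{(N)}$ and $g^2$. It gives rows $r_n\in gM_{1,N}(B)$ with $\|r_n^*r_n-e_n^{(N)}\|<2\eta$. The row $w=(r_n)$ over $B_\omega$ has $\|w\|^2\le2$.

Put $h(t)=1/\max(t,\frac12)$. Then $fh(f)g=g$, so $w=fh(f)w$, and $\|h(f)\|\le2$. Thus $\|w^*(a-\lambda(a))w\|\le8\eta$ for $a\in F$, and

$$\|w^*aw-\lambda(a)e^{(N)}\|\le10\eta\qquad(a\in F).$$

The diagonal argument gives (4).

*Step 2. The identity map of $A$ is a point-norm limit of maps*

$$\Psi(a)=\sum_{l=1}^L\sum_{i,j=1}^m\lambda(b_{li}^*ab_{lj})\,c_{li}^*c_{lj},\qquad b_{li},c_{li}\in A.\tag{5}$$

By nuclearity it suffices to approximate $\beta\circ\alpha$, where $\alpha:A\to M_m$ and $\beta:M_m\to A$ are completely positive. The functional $[a_{ij}]\mapsto\sum_{i,j}\alpha(a_{ij})_{ij}$ on $M_m(A)$ is positive. The GNS representation $(H,\zeta)$ of $\lambda$ is faithful, because $A$ is simple. So this functional is a weak\* limit of finite sums of vector functionals on $H^m$, and the vectors may be taken of the form $(b_1\zeta,\dots,b_m\zeta)$. In other words, $\alpha$ is a pointwise limit of finite sums of maps $a\mapsto[\lambda(b_i^*ab_j)]_{ij}$.

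The Choi matrix $[\beta(e_{ij})]_{ij}$ is positive, so it is a finite sum of matrices $[c_i^*c_j]_{ij}$. Substituting both expressions into $\beta(\alpha(a))=\sum_{i,j}\alpha(a)_{ij}\beta(e_{ij})$ gives (5).

*Step 3. The isometry.* Given $\Psi$ as in (5), take $kL$ elements satisfying (4) and label them $w_{tl}$, with $1\le t\le k$ and $1\le l\le L$. Put

$$s_t=\sum_{l,i}b_{li}\,w_{tl}\,\theta(c_{li}),\qquad v_\Psi=\begin{pmatrix}\big((1-e)^{1/2}\big)^{(k)}\\ s_1\ \cdots\ s_k\end{pmatrix}.$$

By (4), and because $e$ commutes with $\theta(A)$, we have $s_t^*as_{t'}=\delta_{tt'}\,e\,\theta(\Psi(a))$. Together with (3) this gives

$$v_\Psi^*\,a^{(k+1)}\,v_\Psi=\big(\theta(a)+e\,\theta(\Psi(a)-a)\big)^{(k)}.$$

Let $\Psi$ tend to the identity. Taking $a=1$ shows that the $v_\Psi$ are eventually bounded. The diagonal argument gives $v$ with $v^*a^{(k+1)}v=\theta(a)^{(k)}$ for all $a\in A$. In particular $v^*v=1$. Since $\theta$ is multiplicative, the element $X=a^{(k+1)}v-v\theta(a)^{(k)}$ satisfies $X^*X=0$. ∎

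## 7. Proofs of the theorems

*Proof of Theorem B.* Let $F\subset B$ be finite, $\varepsilon>0$ and $0\ne y\in B_+$. After a small perturbation, $F\subset A\otimes M_r$ for some factorization $Q=M_r\otimes Q'$ with $Q'\cong Q$. The hypotheses pass to $A\otimes M_r$, so we may assume $F\subset A$. Choose $k\ge 1$ with $1/(k+1)<\inf_\tau d_\tau(y)$.

Apply Lemma 3 to increasing finite sets with dense union in $A$ and to tolerances tending to zero. The resulting models $\theta_n$ take values in unital interval subalgebras $I_n\subset B$. They induce a \*-homomorphism $\theta$ satisfying the hypothesis of Lemma 4. For the isometry $v$ of that lemma,

$$a^{(k+1)}vv^*=v\,\theta(a)^{(k)}v^*=vv^*a^{(k+1)}\qquad(a\in A).\tag{6}$$

By polar decomposition, $v$ is represented by isometries $v_n\in M_{k+1,k}(B)$. Put

$$S_n=\{v_nx^{(k)}v_n^*:x\in I_n\},\qquad p_n=v_nv_n^*.$$

Then $S_n\cong I_n$ is an interval algebra with unit $p_n$. Identify $M_{k+1}(B)$ with $B$ by (1). By (6), conditions 1 and 2 in the definition of TAI hold for $\omega$-almost all $n$. Finally,

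$$\tau(1-p_n)=\frac1{k+1}<d_\tau(y)$$

for all $\tau$, so strict comparison gives condition 3. ∎

*Proof of Theorem A.* The algebra $A\otimes Q$ is simple, separable and unital, satisfies the UCT, and has $K_0$-group $\mathbb Q$. Having finite decomposition rank, it is nuclear and quasidiagonal [KW], so it has a trace. All its traces are quasidiagonal [BBSTWW, Proposition 8.5]. Apply Theorem B to $A\otimes Q$, with (H) supplied by the appendix. It shows that $A\otimes Q\otimes Q\cong A\otimes Q$ is TAI.

As in [EN], "classifiable" refers to Lin's theorem [L2, Corollary 11.9] (see also [LS]). That theorem classifies, by the Elliott invariant, the simple separable unital nuclear $\mathcal Z$-stable UCT algebras $C$ for which $C\otimes Q$ is TAI. The algebra $A\otimes\mathcal Z$ belongs to this class, because $A\otimes\mathcal Z\otimes Q\cong A\otimes Q$. ∎

## Appendix. Property (H) from finite decomposition rank

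A reader content to quote Connes' theorem may skip this appendix. The proof is an exhaustion argument in the spirit of [P].

Let $A$ be simple, separable and unital, with decomposition rank at most $d$. Thus there are finite dimensional algebras $C_n=\bigoplus_{i=0}^dC_n^i$ and completely positive contractions $\alpha_n:A\to C_n$ and $\beta_n:C_n\to A$ such that $\beta_n\alpha_n\to\mathrm{id}_A$ pointwise and each $\beta_n|_{C_n^i}$ has order zero. Let $1_n^i$ be the unit of $C_n^i$, and put $h_n^i=\beta_n(1_n^i)$. Since $\beta_n\alpha_n(1)\le\beta_n(1)\le1$, we have $\sum_ih_n^i\to1$.

For the induced maps $\alpha,\beta$ on norm ultraproducts, the Schwarz inequality gives

$$a^*a\le\beta(\alpha(a)^*\alpha(a))\le\beta\alpha(a^*a)=a^*a.$$

So $\alpha(A)$ lies in the multiplicative domain of $\beta$. Hence, in norm along $\omega$,

$$ah_n^i-\beta_n(\alpha_n(a)1_n^i)\to0,\qquad h_n^ia-\beta_n(\alpha_n(a)1_n^i)\to0.\tag{7}$$

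Fix $\tau\in T(A)$ and a finite $F\subset A$. Put $\mathcal M=\pi_\tau(A)''$, $c=1/(2d+2)$ and

$$\delta=\inf_D\sum_{a\in F}\operatorname{dist}_2(a,D)^2,$$

where $D$ runs over the finite dimensional \*-subalgebras of $\mathcal M$. Since a unit can be adjoined to $D$, it suffices to show that $\delta=0$.

Take any such $D$ and any elements $a'\in D$ for $a\in F$, and put $y=\sum_{a\in F}(a-a')(a-a')^*$. Choose $i$ with $\lim_\omega\tau(h_n^iy)\ge2c\,\tau(y)$. Let $p_n=1_{[c,1]}(h_n^i)$ and $p=(p_n)\in\mathcal M^\omega$. Since $h_n^i\le p_n+c$, we have $\tau(py)\ge c\,\tau(y)$.

By the structure theorem for order zero maps [WZ], $\beta_n|_{C_n^i}=h_n^i\pi_n$ for a \*-homomorphism $\pi_n:C_n^i\to\mathcal M$ whose range commutes with $h_n^i$. Put

$$D_n=p_n\pi_n(C_n^i),\qquad b_n(a)=p_n\pi_n(\alpha_n(a)1_n^i)\in D_n.$$

The inverse of $p_nh_n^i$ in $p_n\mathcal Mp_n$ has norm at most $1/c$. Multiplying (7) by it gives $ap=(b_n(a))=pa$ for $a\in A$. Thus $p$ commutes with $A$, and by $2$-norm density with $\mathcal M$.

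Lifting matrix units, represent the \*-homomorphism $x\mapsto(1-p)x$ on $D$ by \*-homomorphisms $\kappa_n:D\to(1-p_n)\mathcal M(1-p_n)$. The algebras $D_n\oplus\kappa_n(D)$ are finite dimensional, and the sequence $a-b_n(a)-\kappa_n(a')$ represents $(1-p)(a-a')$. Therefore

$$\delta\le\tau((1-p)y)\le(1-c)\,\tau(y).$$

Taking the infimum over $D$ and the $a'$ gives $\delta\le(1-c)\delta$. Hence $\delta=0$. ∎

## References

[AAP] C. A. Akemann, J. Anderson and G. K. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986).

[BBSTWW] J. Bosa, N. P. Brown, Y. Sato, A. Tikuisis, S. White and W. Winter, *Covering dimension of C\*-algebras and 2-coloured classification*, Mem. Amer. Math. Soc. 257 (2019).

[BCW] N. P. Brown, J. R. Carrión and S. White, *Decomposable approximations revisited*, arXiv:1602.00021.

[C] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976).

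[CETW] J. Castillejos, S. Evington, A. Tikuisis and S. White, *Uniform property Γ*, Int. Math. Res. Not. (2022); arXiv:1912.04207.

[CGSTW] J. R. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, *Classifying \*-homomorphisms I: Unital simple nuclear C\*-algebras*, arXiv:2307.06480.

[DE] M. Dadarlat and S. Eilers, *On the classification of nuclear C\*-algebras*, Proc. London Math. Soc. 85 (2002).

[EGLN] G. A. Elliott, G. Gong, H. Lin and Z. Niu, *On the classification of simple amenable C\*-algebras with finite decomposition rank, II*, arXiv:1507.03437.

[EN] G. A. Elliott and Z. Niu, *On the classification of simple amenable C\*-algebras with finite decomposition rank*, Contemp. Math. 671 (2016); arXiv:1507.07876.

[H] U. Haagerup, *Quasitraces on exact C\*-algebras are traces*, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

[HKW] I. Hirshberg, E. Kirchberg and S. White, *Decomposable approximations of nuclear C\*-algebras*, Adv. Math. 230 (2012).

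[KR] E. Kirchberg and M. Rørdam, *Central sequence C\*-algebras and tensorial absorption of the Jiang–Su algebra*, J. Reine Angew. Math. 695 (2014).

[KW] E. Kirchberg and W. Winter, *Covering dimension and quasidiagonality*, Internat. J. Math. 15 (2004).

[L1] H. Lin, *Stable approximate unitary equivalence of homomorphisms*, J. Operator Theory 47 (2002).

[L2] H. Lin, *Asymptotic unitary equivalence and classification of simple amenable C\*-algebras*, Invent. Math. 183 (2011).

[L3] H. Lin, *C\*-algebras of essentially tracially rank one*, arXiv:2610.14711.

[LS] H. Lin and W. Sun, *Tensor products of classifiable C\*-algebras*, J. Topol. Anal. 9 (2017).

[MS1] H. Matui and Y. Sato, *Strict comparison and $\mathcal Z$-absorption of nuclear C\*-algebras*, Acta Math. 209 (2012).

[MS2] H. Matui and Y. Sato, *Decomposition rank of UHF-absorbing C\*-algebras*, Duke Math. J. 163 (2014).

[P] S. Popa, *A short proof of "injectivity implies hyperfiniteness" for finite von Neumann algebras*, J. Operator Theory 16 (1986).

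[R] M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra, II*, J. Funct. Anal. 107 (1992).

[TWW] A. Tikuisis, S. White and W. Winter, *Quasidiagonality of nuclear C\*-algebras*, Ann. of Math. 185 (2017).

[W] W. Winter, *Classifying crossed product C\*-algebras*, Amer. J. Math. 138 (2016); arXiv:1308.5084.

[WZ] W. Winter and J. Zacharias, *Completely positive maps of order zero*, Münster J. Math. 2 (2009).
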